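\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\KO{{\rm KO}}\def\MF{{\rm MF}}\def\TMF{{\rm TMF}}\def\Cl{{\rm Cl}}
\def\Ch{{\rm Ch}}\def\sTr{{\sf sTr}}\def\re{\operatorname{Re}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\A{\mathbb A}\def\B{\mathbb B}\def\D{\mathbb D}\def\F{\mathbb F}
\def\E{\mathcal E}\def\cS{\mathcal S}\def\X{\mathcal X}
\def\ind{\hat\iota}\def\lq{(\!(q)\!)}\def\KR{\KO_{\MF_\R}}

\begin{document}
\title{Which classes in $\KO_\MF$ come from field theories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the energy cutoff hypothesis from Berwick-Evans's cocycle map for partially-defined $2|1$-Euclidean field theories, and show that its image is exactly a real form of $\KO_\MF$. For conformal theories the cocycle is a complete invariant of stable concordance, over every compact manifold and in every degree. In particular, the secondary elliptic genus of such a theory can have infinite order, so the cocycle map does not lift to topological modular forms.
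\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Stolz--Teichner conjecture predicts that concordance classes of fully-extended $2|1$-Euclidean field theories of degree $n$ over $M$ form the group $\TMF^n(M)$ \cite[Conjecture 1.17]{ST}. Berwick-Evans isolated the part of such a theory that lives on Ramond supercylinders and supertori. Assuming that this part admits smooth energy cutoffs, he constructed a map \cite[Theorem 1.1]{BE}
\begin{equation}\label{cocycle}
2|1\text{-}{\sf eft}^n(M)\longrightarrow \KO^n_\MF(M),\qquad
\KO_\MF=\KO\lq\times_{{\rm H}_{\C\lq[u^{\pm2}]}}{\rm H}_\MF .
\end{equation}
Here $\MF$ is the ring of weakly holomorphic modular forms. Three questions remain: whether the cutoff hypothesis is needed, which classes occur, and what information is lost.

Throughout, $M$ is a compact manifold and $n\in\Z$. A \emph{theory} means the data of \cite{BE} with no cutoff hypothesis, subject to the holomorphic anomaly equation, which the construction of \eqref{cocycle} uses implicitly. Definition~\ref{theory} and Remark~\ref{compare} make this precise. Let $\KR$ be the pullback obtained by replacing $\C$ with $\R$ in \eqref{cocycle}. Then $\KR^n(M)$ is a direct summand of $\KO_\MF^n(M)$.

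\begin{thm}\label{thm1}
Every theory admits cutoffs. The cocycle map is defined on all degree $n$ theories over $M$. It is natural, additive and concordance invariant, and it takes values in $\KR^n(M)$.
\end{thm}

Call a theory \emph{conformal} if it is scale invariant and $L_0$ is bounded below.

\begin{thm}\label{thm2}
Every class in $\KR^n(M)$ is the cocycle of a conformal theory.
\end{thm}

Ranks of state spaces prevent \eqref{cocycle} from being injective on concordance classes \cite[Remark 1.4]{BE}. For conformal theories this is the only obstruction. A \emph{ghost} is a theory of the form $G\oplus\Pi G$, where $\Pi$ reverses parity. Two theories are \emph{stably concordant} if they become concordant after adding ghosts.

\begin{thm}\label{thm3}
The cocycle map induces an isomorphism
\[
\{\text{conformal theories of degree $n$ over $M$}\}/\text{stable concordance}\ \xrightarrow{\ \sim\ }\ \KR^n(M).
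\]
\end{thm}

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item[(i)] Every class in the image of $\TMF^n(M)$ is represented by a conformal theory, unique up to stable concordance. This includes the index of any family of string manifolds over $M$.
\item[(ii)] Over a point in degree $1-4j$, the cocycle takes every value in
\[
\R\lq/(\varepsilon\Z\lq+\MF_{\R,2j}),\qquad \varepsilon=1\ (j\text{ even}),\quad \varepsilon=2\ (j\text{ odd}).
\]
In particular it takes values of infinite order, and it does not lift to $\TMF$.
\item[(iii)] Every conformal theory of degree $-6$ over a point is stably concordant to zero, although $\nu^2\ne0$ in $\pi_6\TMF$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $\TMF\to\KO_\MF$ factors through $\KR$, since its rationalization is defined over $\mathbb Q$. The group in (ii) is $\pi_{4j-1}\KR$, and $\pi_6\KR=0$, by the Mayer--Vietoris sequence. Finally, $\pi_{4j-1}\TMF$ is torsion. Now apply Theorems~\ref{thm2} and~\ref{thm3}.
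\end{proof}

\begin{rmk}
We do not know whether Theorem~\ref{thm3} holds without the word ``conformal''. By Theorem~\ref{thm2}, this would follow if every theory were stably concordant to a conformal one. We make no claim about fully-defined field theories. In particular, we do not derive the anomaly equation from the axioms of \cite{ST}.
\end{rmk}

\subsection{Context}
The cocycle packages the elliptic genus, its mod~2 version \cite{TYY}, and the secondary invariant of Bunke--Naumann \cite{BN} and Gaiotto--Johnson-Freyd \cite{GJF}. Tachikawa and Yamashita determined the secondary invariant on $\pi_*\TMF$ \cite{TY}. Tachikawa and Yonekura proposed a further invariant that detects $\nu^2$, assuming that all field theories of anomaly $-21$ are deformation trivial \cite{TYo}. Corollary~\ref{cor}(ii), with $j=-5$, shows that the analogous statement fails for theories defined only on cylinders and tori. By part (iii), no stable concordance invariant of the conformal ones detects $\nu^2$.

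\subsection{Relation to prior work}
The classes realized in \cite{BE} are Euler classes and, over a point, classes of string manifolds. Families of string manifolds are treated there subject to an additional modularity condition \cite[\S9.6]{BE}. In dimension $1|1$, a classification by $\KO$-theory is due to Hohnhold--Stolz--Teichner \cite{HST}, and a surjective cocycle map for theories with cutoffs is in \cite{BE3}. We take the differential index from \cite{BE2}.

Poincar\'e series give modular partition functions with continuous spectrum, as in Maloney--Witten \cite{MW}. Chang, Liu and Ma \cite{CLM} obtain modular spectra with positive integer degeneracies by replacing a continuum, cell by cell, with atoms having the same moments. Section~\ref{sec:completion} uses this idea. Our multiplicities may have signs, but we must prescribe eta forms and keep everything smooth in parameters. Section~\ref{sec:conc} adapts the invertible perturbations of Melrose--Piazza \cite{MP} and Bunke \cite{Bu}, and the Lipschitz-controlled $K$-theory of Wang--Xie--Yu \cite{WXY}.

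\subsection{Detailed overview of results}
Theorem~\ref{thm1} follows from a functional calculus for smoothing operators. The main step for the other two theorems is Proposition~\ref{completion}: a large class of $q$-series of differential forms can be made modular by adding the eta form of a discrete spectrum. We interpolate the given series by point masses and take the Poincar\'e series of the error. That series has continuous spectrum again, but it is small, so the procedure converges. Real masses are then realized by slightly moving eigenvalues of large integer multiplicity.

For Theorem~\ref{thm3} we also deform a theory with vanishing indices to a ghost, ignoring modularity. The deformation must grow subexponentially in the momentum in order to remain trace class. Proposition~\ref{completion} then restores modularity.

\section{A real form of $\KO_\MF$}

We allow $M$ to have corners. Write $\tau=x+iy$, $q=e^{2\pi i\tau}$ and $\phi=\prod_{m>0}(1-q^m)$. Fourier coefficients are normalized by $F=\sum_kq^kF_k(y)$. A sequence in a Fr\'echet space is \emph{slow} if each of its seminorms is $O(e^{\epsilon|k|})$ for every $\epsilon>0$. By a diagonal argument, countably many slow scalar sequences are all $O(W)$ for a single slow $W$.

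Let $\Omega^{[n]}$ be the real forms on $M$ of degree $n$ mod $4$. Fix a continuous linear operator $H$ with $dH\omega=\omega$ for exact $\omega$. Then $\mathcal F=\Omega^{[n-1]}/{\rm im}\,d$ is a Fr\'echet space and a direct summand of $\Omega^{[n-1]}$. Differential $\KO$-theory \cite{HS,BE2} has a curvature map to $\Omega^{[n]}$ and an exact sequence
\[
\KO^{n-1}(M)\xrightarrow{\rm Ph}\mathcal F\xrightarrow{\ a\ }\widehat\KO{}^n(M)\to\KO^n(M)\to0,\qquad {\rm curv}\circ a=d.
\]
The kernel of $a$ is a full lattice in the cohomology of degree $n-1$ mod $4$.

Consider smooth functions of $\tau$ and an area $v>0$, valued in the complexification of $\Omega^{[n]}$ or $\Omega^{[n-1]}$. Such a function is \emph{modular} if its component of degree $j$, respectively $j-1$, has weight $(j-n)/2$. Here ${\rm SL}_2(\Z)$ acts on $\tau$ and fixes $v$. A subscript $\MF$ denotes the modular functions that are independent of $v$, weakly holomorphic, and have real Fourier coefficients.

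\begin{lem}\label{model}
There are natural isomorphisms
\begin{align*}
\KR^n(M)&\simeq\{\hat x\in\widehat\KO{}^n(M)\lq\mid{\rm curv}(\hat x)\in\Omega^{[n]}_\MF\}\big/a(\Omega^{[n-1]}_\MF),\\
\KO_\MF^n(M)&\simeq\KR^n(M)\oplus i\,{\rm H}^{n-1}(M;\R\lq[u^{\pm2}]/\MF_\R).
\end{align*}
\end{lem}

\begin{proof}
A differential cocycle consists of a $\KO$-cocycle, a closed form, and a homotopy between their images in real cohomology. If the form lies in $\Omega^{[n]}_\MF$, this is a cocycle for the pullback. The exact sequence above puts the right side of the first line in the same Mayer--Vietoris sequence as the left side, so the five lemma applies. The same description holds over $\C$. Separating real and imaginary parts gives the second line.
\end{proof}

\section{Energy cutoffs and the cocycle map}

\subsection{A functional calculus}
A \emph{state bundle} $\E\to M$ is a smooth bundle of real $\Z/2$-graded nuclear Fr\'echet spaces with a smooth inner product and a self-adjoint $\Cl_n$-action, or a smooth orthogonal summand of such a bundle. An operator is \emph{smoothing} if it is given, through the inner product, by a kernel in $\cS=\Omega^\bullet(M;\E\hat\otimes\E)$. A superscript $[j]$ denotes form degree. Spectra and operator norms refer to the Hilbert completions of the fibers.

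\begin{lem}\label{calculus}
Let $S\in\cS$ be even, with $S^{[0]}$ symmetric.
\begin{enumerate}
\item[(i)] The nonzero eigenspaces of $S^{[0]}$ are finite-dimensional and lie in $\E$. A contour not enclosing $0$ misses the spectrum over an open subset of $M$, and there it defines a smooth spectral projection.
\item[(ii)] For each seminorm on $\cS$ there are a seminorm $\|\cdot\|'$ and an integer $N$ such that, for $g$ supported in a fixed interval,
\[
g(S):=\int\hat g(\theta)e^{i\theta S}d\theta\quad\text{satisfies}\quad\|g(S)S\|\le C(1+\|S\|')^N\|g\|_{C^{N+2}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Work in a local trivialization with fiber $V$. By Banach--Steinhaus, some continuous norm on $V$ dominates the inner products and their first $j+1$ derivatives. Then $S$ is a $C^j$ family of nuclear maps from the completion in this norm to $V$. Riesz theory on the completion gives (i).

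Put $S_0=S^{[0]}$. We have $e^{i\theta S_0}=1+i\theta S_0+S_0X_\theta S_0$, where $X_\theta$ has operator norm at most $\theta^2/2$. So $e^{i\theta S_0}$ acts on $V$ with bounds quadratic in $\theta$ and in a seminorm of $S$. By Duhamel's formula, each form component and derivative of $e^{i\theta S}$ is a finite sum of integrals of products of boundedly many such operators and derivatives of components of $S$. Acting on the first factor of the kernel of $S$ gives $\|e^{i\theta S}S\|\le C(1+\|S\|')^N(1+|\theta|)^N$. This implies (ii).
\end{proof}

\begin{lem}\label{decay}
Let $\F$ be an even $\Omega^\bullet(M)$-linear operator, with $\F^{[0]}$ symmetric and $\F^{[0]}\ge c\in\R$. Suppose it generates a semigroup $R(t)=e^{-t\F}$ that is smooth for $t\ge0$ and smoothing for $t>0$. Then $R$ extends holomorphically to $\re t>0$. Given a seminorm, $t_0,\delta>0$, and any sufficiently small $\epsilon>0$,
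\[
\|R(t)\|\le C(1+\|R(\epsilon)\|')^N(1+|t|)^{N+2}e^{-(c-\delta)\re t}\qquad(\re t\ge t_0).
\]
Here $N$ and $\|\cdot\|'$ depend only on the seminorm, and $C$ depends also on $c,\delta,\epsilon$.
\end{lem}

\begin{proof}
Let $S=R(\epsilon)$. Choose a bump function $\chi$ equal to $1$ near $[0,e^{-c\epsilon}]$ and supported below $e^{-(c-\delta)\epsilon}$. Put $g_s(z)=z_+^{s-1}\chi(z)$ for $\re s\ge N+4$.

For real $s$ we claim $R(s\epsilon)=g_s(S)S$. At a point of $M$, the two sides agree on each generalized eigenspace of $S$ with nonzero eigenvalue, by linear algebra. So the lowest form component of their difference kills the corresponding eigenvectors of $S^{[0]}$. These span the Hilbert completion, because $R(t)^{[0]}\to1$ strongly as $t\to0$. This proves the claim.

The right side is holomorphic in $s$, and Lemma~\ref{calculus}(ii) gives the estimate when $\epsilon\le t_0/(N+4)$.
\end{proof}

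\subsection{Cutoffs and the differential index}
A \emph{heat superconnection} is a self-adjoint $\Cl_n$-linear superconnection $\A$ on a state bundle such that $\A^2$ generates a semigroup $\rho(t)$ as in Lemma~\ref{decay}. We write
\[
Q=\A^{[0]},\qquad \A(t)=\sum_jt^{(1-j)/2}\A^{[j]}.
\]
Chern forms are normalized to be real and to represent the Pontryagin character, so $\Ch(\A)\in\Omega^{[n]}$. The degree $j$ part of $\Ch(\A(t))$ is a constant multiple of $t^{-j/2}\sTr_{\Cl_n}\rho(t)^{[j]}$. Similarly, the Chern--Simons form ${\rm cs}(t)\,dt$ of the path $\A(t)$ is a sum of powers of $t$ times components of $\sTr_{\Cl_n}(\A^{[i]}\rho(t))$, $i\neq1$.

If $B$ is an odd, self-adjoint, Clifford linear smoothing operator, then $\A+B$ is a heat superconnection. Indeed, $(\A+B)^2-\A^2$ is smoothing, so the Volterra series converges in every seminorm. A smooth path of heat superconnections gives one on $M\times[0,1]$ by adding $ds\,\partial_s$. The new term in the heat kernel is a single Duhamel integral.

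\begin{prop}\label{cutoffs}
A heat superconnection admits smooth index bundles in the sense of \cite[Appendix D]{BE}. That is, the sets $U_\lambda=\{\lambda\notin{\rm Spec}\,Q^2\}$ form an open cover, the eigenspaces below $\lambda$ form a smooth finite-rank bundle $\mathcal H^{<\lambda}\to U_\lambda$ with a smooth projected connection $\nabla^{<\lambda}$, and the transgression comparing $\Ch(\A)$ with $\Ch(\nabla^{<\lambda})$ converges.
\end{prop}

\begin{proof}
All but the last claim follow from Lemma~\ref{calculus}(i) applied to $\rho(1)$. The transgression is that of \cite[\S7.2]{FL}. One perturbs $\A\oplus\nabla^{<\lambda}$ on $\E\oplus\Pi\mathcal H^{<\lambda}$ by the identity between the two copies of $\mathcal H^{<\lambda}$, and then rescales by $t\to\infty$. The perturbation is smoothing. The new degree zero part is invertible, being $\left[\begin{smallmatrix}Q&1\\1&0\end{smallmatrix}\right]$ on those two copies and $Q$ elsewhere. By Lemma~\ref{decay}, the heat kernel decays exponentially with all derivatives over compact subsets of $U_\lambda$. So the integral converges.
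\end{proof}

The index construction of \cite{BE2} (see also \cite[Appendix D]{BE}) therefore gives a class $\ind(\A)\in\widehat\KO{}^n(M)$. We use the following properties.
\begin{enumerate}
\item[(I1)] It is natural and additive, with curvature $\Ch(\A)$. Its underlying class is the index of the Fredholm family $\bar Q=Q(1+Q^2)^{-1/2}$.
\item[(I2)] Along a path of superconnections it changes by $a$ of the Chern--Simons form.
\item[(I3)] If $Q$ is invertible, then $\ind(\A(t))=a(\eta(t))$, where $\eta(t)=-\int_t^\infty{\rm cs}$.
\end{enumerate}
Let $\sigma$ be the odd involution exchanging the summands of $\R^{1|1}$. Adding a multiple of $1\otimes\sigma$ to $\A\otimes\R^{1|1}=\A\oplus\Pi\A$ makes its degree zero part invertible and creates no Chern--Simons forms. Hence $\ind(\Pi\A)=-\ind(\A)$.

\subsection{Theories}
A cylinder with circumference $\ell$ and modulus $\tau$ has area $v=\ell^2y$, and evolves states for time $t=2\ell y$.

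\begin{defn}\label{theory}
A \emph{cylinder representation} of degree $n$ over $M$ is a sequence of heat superconnections $(\E_k,\A_{\ell,k})_{k\in\Z}$, smooth in $\ell>0$, with the following trace class property. The $\E_k$ are the weight spaces of a smooth circle action on (the complexification of) some state bundle $\E$. On $\E$, the sum $\bigoplus\A_{\ell,k}$ is a superconnection, and $\bigoplus q^k\rho_{\ell,k}(2\ell y)$ is smooth for $y\ge0$ and smoothing for $y>0$. The completion $\E$ is not part of the data.

Put $\ind_k=\ind(\A_{\ell,k}(2\ell y))$, a function of $(y,v)$. The representation is a \emph{theory} if there are modular $Z$, $Z_{\bar\tau}d\bar\tau$ and $Z_v$ with
\begin{gather}
dZ=0,\quad\partial_{\bar\tau}Z=dZ_{\bar\tau},\quad\partial_vZ=dZ_v,\qquad(\phi^nZ)_k=\Ch(\A_{\ell,k}(2\ell y)),\label{trace}\\
\ind_k\big|_{\rm start}^{\rm end}=a\Big(\int-2i(\phi^nZ_{\bar\tau})_k\,dy+(\phi^nZ_v)_k\,dv\Big)\quad\text{along every path in $(y,v)$.}\label{anomaly}
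\end{gather}
A representation is \emph{conformal} if $\A_{\ell,k}=\A_k(1/\ell)$ for fixed $\A_k$, and $L_0=k+Q_k^2/2\pi$ is bounded below. A \emph{concordance} is a theory over $M\times[0,1]$ that is constant near the ends. In Theorem~\ref{thm3}, concordances are conformal, and ghosts are the theories $G\oplus\Pi G$ for conformal representations $G$.
\end{defn}

\begin{rmk}\label{compare}
This is the data extracted from a reflection positive, trace class representation of supercylinders in \cite[\S\S8, 9.5]{BE}. Conversely, it defines such a representation by the formula $\bigoplus q^ke^{-t\A_{\ell,k}^2+\theta\A_{\ell,k}}$. Four points need comment.

First, we read ``trace class'' as having a kernel in $\E\hat\otimes\E$. This is what the factorization of a cylinder through two elbows provides in \cite[\S8.5]{BE}.

Second, the cutoff condition of \cite{BE} also asks that the representation be infinitesimally generated. This is automatic. Write it as $\rho(t)+\theta b(t)$. The super semigroup law gives $b=\A\rho=\rho\A$ and $\dot\rho=-\A^2\rho$, where $\A=b(0)$. Any other solution $\tilde\rho$ equals $\rho$, as one sees by differentiating $\rho(t-s)\tilde\rho(s)$ in $s$.

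Third, we do not assume $\E_k=0$ for $k\ll0$, and our examples use arbitrarily negative $k$. This vanishing is not an axiom in \cite{BE}. It is asserted in \cite[Lemma 9.1]{BE}, but the trace class property only forces $Q_k$ to be invertible for $k\ll0$. For example, take $n=0$, $\E_{-k}=\R^{1|1}$ and $Q_{-k}=\sqrt{2\pi k}\,\sigma$ for $k>0$.

Fourth, \eqref{anomaly} says that $Z_{\bar\tau}$ and $Z_v$ are the Chern--Simons forms of the superconnections, modulo exact forms. This is the holomorphic anomaly equation \cite{GJF}, \cite[Appendix A]{TYo}. The homotopy in \cite[\S9.4]{BE} must be a series in $q$ alone, which is the $dy$ part of \eqref{anomaly} at $v=1$. The $dv$ part makes the result independent of that choice of area. The condition does not follow from \eqref{trace}: over a point, \eqref{trace} allows the zero representation with any $Z_{\bar\tau}$. We therefore state it as an axiom.
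\end{rmk}

Call operators $X_k$ on $\E$ \emph{slowly bounded} if, in local trivializations, each derivative satisfies estimates $\|X_ke\|\le C_k\|e\|'$ with $C_k$ slow. Call heat superconnections $(\A_k)_{k\ge k_0}$ on the weight spaces \emph{slow} if two conditions hold. The $\A_k$ and $\rho_k(t)$ are slowly bounded, locally uniformly in $t\ge0$. The kernels $\rho_k(t)$ are slow, locally uniformly in $t>0$.

\begin{lem}\label{slow}
The sectors $k\ge k_0$ of a conformal representation are slow. Conversely, a slow sequence defines a conformal representation. If $(\A_k)$ is slow and $(B_k)$ is a slow sequence of smoothing perturbations, then $(\A_k+sB_k)$ is slow over $M\times[0,1]$.
\end{lem}

\begin{proof}
In a conformal representation $\|\rho_k(\epsilon)\|'=O(e^{\pi\epsilon k})$. By Lemma~\ref{decay}, $\|\rho_k(t)\|=O(e^{\pi N\epsilon k})$ for all small $\epsilon$, so the kernels are slow. As an operator on $\E$, $\rho_k(t)$ is $O(e^{\pi\epsilon k})$ for $t\le\epsilon$, and is controlled by its kernel for $t\ge\epsilon$. So it is slowly bounded.

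For the converse, choose a slow $W\ge(1+|k|)^2$ dominating all the constants. Complete $\bigoplus\E_k$ in the seminorms $\sum_kW(k)^j\|e_k\|$.

For the last claim, $K=(\A+sB)^2-\A^2$ is a slow kernel, and the perturbed semigroup satisfies
\[
\rho'(t)=\rho(t)-\int_0^t\rho(t-r)K\rho'(r)\,dr.
\]
Since $\rho'(r)^{[0]}$ is a Hilbert space contraction, the degree zero part of this identity shows that $\rho'(t)^{[0]}$ is slowly bounded. The other form components and all derivatives are finite sums of Duhamel integrals of products of slowly bounded operators. So $\rho'$ is slowly bounded, and the identity then shows that its kernel is slow.
\end{proof}

\subsection{The proof of Theorem~\ref{thm1}}
Cutoffs exist by Proposition~\ref{cutoffs} and Remark~\ref{compare}. It remains to construct the class, without assuming $\E_k=0$ for $k\ll0$.

\emph{A modular primitive.} We work with coefficients in $\mathcal F\otimes\C$. Since $\ker a$ is discrete, the $1$-form in \eqref{anomaly} is closed. On $v=1$, solve $\partial_{\bar\tau}T=Z_{\bar\tau}$ with $T$ modular. This is possible because the modular curve is a Stein orbifold, and exact sequences of nuclear Fr\'echet spaces stay exact under $\hat\otimes\,\mathcal F$. Extend $T$ by $\partial_vT=Z_v$. Average it with $\overline{T(-\bar\tau)}$ to make its Fourier coefficients real. By \eqref{anomaly},
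\[
\hat x_k=\ind_k-a((\phi^nT)_k)
\]
is independent of $(y,v)$.

\emph{Negative momentum.} Set $\ell=1$. The weight components of a smoothing operator tend to zero. Hence $\F=\bigoplus_{k<k_0}(\A_k^2+\pi k)$ has $\F^{[0]}\ge c>0$ for some $k_0<0$. Lemma~\ref{decay} gives $\|\rho_k(t)\|\le Ce^{-\pi t|k|-ct/2}$ for $t\ge1$ and $k<k_0$. Therefore $\|\eta_k(2y)\|\le Ce^{-2\pi y|k|}$ for $y\ge1$.

Put $\zeta_k=(\phi^nT)_k-\eta_k(2y)$. By (I3), $a(\zeta_k)=-\hat x_k$, so $\zeta_k$ is independent of $y$. It is $O(e^{-2\pi y|k|})$ for every $y\geq 1$. Thus $P=\phi^{-n}\sum_{k<k_0}\zeta_kq^k$ is holomorphic on the punctured disc.

In each weight choose a nonzero $f\in\MF_\R$. Laurent expansion in the $j$-invariant gives $P/f=G(j)+O(1)$ near the cusp, with $G$ entire and $\mathcal F$-valued. Subtracting $fG(j)$ from $T$, we achieve $\hat x_k=0$ for $k\ll0$.

\emph{The class.} The series $\hat x=\phi^{-n}\sum q^k\hat x_k$ has curvature $Z-dT$. This is modular and is a real Laurent series in $q$, so it lies in $\Omega^{[n]}_\MF$. Lemma~\ref{model} gives a class in $\KR^n(M)$. Its ingredients are the index, the form $Z-dT$, and the homotopy built from $T$ and the eta forms, as in \cite[\S9.4]{BE}.

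Let $T'$ be another choice. Then $T-T'$ is holomorphic and independent of $v$. For $k\ll0$, the coefficients of $\phi^n(T-T')$ lie in the lattice $\ker a$. They tend to zero, so they eventually vanish. Hence $T-T'$ comes from $\Omega^{[n-1]}_\MF$, and the class is unchanged. Naturality and additivity follow from (I1). Concordance invariance follows from naturality. \qed

\section{Modular completion by discrete spectra}\label{sec:completion}

\subsection{Seeds}
Fix a form degree $p\equiv n-1$ mod $4$, and put
\[
w=(p+1-n)/2,\qquad\beta=(1-p)/2.
\]
Let $\mathcal M$ be the space of functions $\phi^nT$ with $T$ smooth of weight $w$.

Fix an integer $h_0\ge|n|/24+1$. A \emph{cell} is a pair $\nu=(k,b)\in\Z\times\N$ with $k+b\ge-h_0$. Put $|\nu|=|k|+b$, so that $k+2b\ge|\nu|/2-2h_0$. An \emph{array} $u$ assigns to each cell a real continuous functional $u_\nu$ on the disc algebra of $\{\xi\in\C:|\xi-b|\le2\}$.

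For a slow weight $W(r)\ge e^{r^{2/3}}$, let $\X$ be the Banach space of arrays with norm $\sup_\nu\|u_\nu\|/W(|\nu|)$. An array in $\X$ defines the convergent series
\[
F_u=y^\beta\sum_\nu q^k\,u_\nu(e^{-4\pi y\xi}).
\]
A \emph{seed} is a sum, over the degrees $p$, of series $F_u$ in which $u$ is a smooth $\X$-valued $p$-form on $M$, for some $W$ and $h_0$.

\begin{lem}\label{seed}
Let $F=\sum q^kF_k(y)$, where the $F_k$ take values in $\Omega^{[n-1]}$ and extend holomorphically to $\re y>0$. Put $\xi_k=\max(0,-k-h_0)$. Suppose that for each seminorm and each $\epsilon>0$,
\begin{align}
\|F_k(y)\|&\le C_k(1+|y|)^{N}e^{-4\pi(\xi_k-1/4)\re y}&&(\re y\ge\epsilon),\label{S1}\\
\|F_k(y)\|&\le C(1+|y|)^Ne^{2\pi\epsilon k}&&(\re y=\epsilon).\label{S2}
\end{align}
Then $F$ is a seed, with an array that vanishes at the points of $M$ where $F$ does.
\end{lem}

\begin{proof}
Treat each degree $p$ separately. By \eqref{S1} and the Paley--Wiener--Schwartz theorem, $y^{-\beta}F_k(y)=\langle D_k,e^{-4\pi y\xi}\rangle$ for a distribution $D_k$ supported in $[\xi_k-\frac14,\infty)$. Choose a smooth $\psi$ supported in $(-\frac34,\frac34)$ whose integer translates sum to $1$. Put $u_{k,b}(\varphi)=\langle D_k,\psi(\xi-b)\varphi\rangle$. This vanishes unless $(k,b)$ is a cell.

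Fourier inversion on $\re y=\epsilon$, together with \eqref{S2}, bounds each derivative of $u_{k,b}$ along $M$ by $C_\epsilon e^{2\pi\epsilon(k+2b)}$. Choose $W$ dominating the resulting countably many slow bounds.
\end{proof}

\subsection{Discretizing Poincar\'e series}

\begin{prop}\label{linear}
There are integers $r_\nu=o(|\nu|)$ and bounded linear functionals $m_{\nu,s}\colon\X\to\R$, for $1\le s\le r_\nu$, whose norms are slow in $|\nu|$, such that
\[
F_u-y^\beta\sum_{\nu,s}m_{\nu,s}(u)\,q^ke^{-4\pi y(b+s/r_\nu)}\in\mathcal M\qquad\text{for all }u\in\X.
\]
\end{prop}

\begin{proof}
Choose $j\in\N$ with $\beta'=\beta+j\ge2$. Put $\kappa=n/24$ and $\alpha=w+n/2+\beta'=1+j$, so $\alpha\ge2$. Write $\mathbf e(z)=e^{2\pi iz}$.

\emph{Step 1: the Poincar\'e series.} Let $(k,b)$ be a cell and $|\xi-b|\le7$. Then $\xi$ and $h=k+\kappa+\xi$ lie within a fixed distance $A$ of $[0,\infty)$. Consider
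\[
f=y^{\beta'}q^ke^{-4\pi y\xi},\qquad \mathcal Pf=\phi^n\sum_{\gamma\in\Gamma_\infty\backslash{\rm SL}_2(\Z)}(\phi^{-n}f)|_w\gamma.
\]
Now $q^{-\kappa}\phi^{-n}$ is the $(-n)$th power of Dedekind's eta function. By its transformation law, the term with bottom row $(c,d)$, $c>0$, is a constant of modulus one, independent of $\xi$, times
\[
c^{-\alpha-\beta'}q^{-\kappa}y^{\beta'}\,g_{\alpha,h}(z)\,\overline{g_{\beta',\bar\xi}(z)},\qquad z=\tau+d/c,\quad g_{\alpha,h}(z)=z^{-\alpha}\mathbf e(-h/c^2z).
\]
We have $|\mathbf e(-h/c^2z)|\le e^{2\pi A/{\rm Im}\,z}$, and likewise for $\bar\xi$. Since $\alpha+\beta'>2$, the series converges absolutely and has the transformation law of $\mathcal M$. The convergence is locally uniform in $\tau$ and uniform in $(k,\xi)$.

The same bound shows that $g_{\alpha,h}(z)=\int_0^\infty\hat g_{\alpha,h}(\theta)\mathbf e(\theta z)\,d\theta$. Computing $\hat g$ on the line ${\rm Im}\,z=(1+\theta)^{-1/2}$ gives $|\hat g_{\alpha,h}(\theta)|\le Ce^{C\sqrt\theta}$, uniformly in $h$ and $c$. Poisson summation over each residue class of $d$ mod $c$ now gives
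\begin{equation}\label{poincare}
\mathcal Pf=f+y^{\beta'}\sum_{k'}q^{k'}\int_0^\infty K(k,\xi;k',\xi')e^{-4\pi y\xi'}d\xi'.
\end{equation}
Here $K$ is the sum, over $c\geq 1$ and $d\in(\Z/c)^\times$, of constants of modulus one times
\[
c^{-\alpha-\beta'}\,\hat g_{\alpha,h}(k'+\kappa+\xi')\,\overline{\hat g_{\beta',\bar\xi}(\xi')}.
\]
Thus $K$ is holomorphic in $\xi$ and vanishes for $k'+\kappa+\xi'<0$. It satisfies
\begin{equation}\label{kernel}
|K|\le Ce^{C\sqrt{|k'|+\xi'}}\qquad\text{uniformly in }(k,\xi).
\end{equation}
The involution $F\mapsto\overline{F(-\bar\tau)}$ preserves modularity and conjugates Fourier coefficients. Averaging over it, we may take $K$ real for real $\xi$.

\emph{Step 2: interpolation.} Let $I_\nu$ be Lagrange interpolation at the $r=r_\nu$ points $b+s/r$, with basis polynomials $L_s$. On $|\xi-b|\le2$ we have
\[
\sum_s|L_s|\le\frac{6^{r-1}r^{r-1}}{(r-1)!}\le17^r,\qquad|\varphi-I_\nu\varphi|\le2^{1-r}\sup_{|\xi-b|\le7}|\varphi|.
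\]
The second bound is Hermite's remainder formula. The functional $(Iu)_\nu=u_\nu\circ I_\nu$ is a sum of point masses $u_\nu(L_s)$.

Suppose $r\ge j$. Then $u_\nu-(Iu)_\nu$ kills polynomials of degree less than $j$. So we may define
\[
e_\nu(\varphi)=(-4\pi)^j\big(u_\nu-(Iu)_\nu\big)(\varphi^{(-j)}),
\]
where $\varphi^{(-j)}$ is any $j$-fold antiderivative. We obtain
\[
F_u-F_{Iu}=y^{\beta'}\sum_\nu q^ke_\nu(e^{-4\pi y\xi}),\qquad|e_\nu(\varphi)|\le C2^{-r_\nu}\|u_\nu\|\sup_{|\xi-b|\le7}|\varphi|.
\]
Take $r_\nu=r_0+\lceil\log_2((1+|\nu|)^3W(|\nu|))\rceil$. Then $r_\nu=o(|\nu|)$, and the norms of the $e_\nu$ sum to at most $C2^{-r_0}\|u\|$.

\emph{Step 3: solving the equation.} Apply $e_\nu$ to \eqref{poincare} in the variable $\xi$, and sum over $\nu$. This gives
\[
F_u-F_{Iu}+F_{Lu}\in\mathcal M,\qquad(Lu)_{k',b'}(\varphi)=(-4\pi)^{-j}\int_{b'}^{b'+1}\sum_\nu e_\nu(K)\,\varphi^{(j)}(\xi')\,d\xi'.
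\]
The function on the left is smooth by its Fourier expansion. By the support of $K$, the array $Lu$ is supported on cells. By \eqref{kernel}, $L$ acts on $\X$ with norm at most $C2^{-r_0}$. Choose $r_0\geq j$ so that this is at most $\frac12$.

For $u'=(1+L)^{-1}u$ we get $F_u-F_{Iu'}\in\mathcal M$. Set $m_{\nu,s}(u)=u'_\nu(L_s)$. Its norm is at most $2\cdot17^{r_\nu}W(|\nu|)$, which is slow.
\end{proof}

\subsection{From point masses to superconnections}

\begin{prop}\label{completion}
For every seed $F$ there is a conformal representation $C(F)$ and a smooth form-valued series $\Theta=\sum q^k\Theta_k(y)$ such that
\[
\ind_k(C(F))=a(\Theta_k)\qquad\text{and}\qquad\phi^{-n}(F+\Theta)\ \text{is modular}.
\]
Over an open set where the array of $F$ vanishes, $C(F)$ is a constant ghost and $\Theta=0$.
\end{prop}

\begin{proof}
We treat one degree $p$ at a time and take the direct sum.

Let $U$ be $\Cl_n$ as a module over itself, and let $J$ be the product of the generators of its graded commutant. Then $J$ is orthogonal, has the parity of $n$, is symmetric or skew, and has nonzero Clifford supertrace. The symmetry required of a degree $p$ term in a self-adjoint superconnection alternates under $p\mapsto p+2$. So $d+\omega J$ is self-adjoint for $\omega$ of degree $p$ in exactly one of the classes $n\pm1$ mod $4$. Its Chern form begins with a nonzero multiple of $d\omega$ and lies in $\Omega^{[n]}$. Hence that class is $n-1$.

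\emph{The case $p\ge1$.} Embed $M$ in Euclidean space. Write the seed as a finite sum of scalar seeds times forms $dx^{i_1}\cdots dx^{i_p}$, with coefficients depending linearly and pointwise on $F$. Treat each summand separately. For $\xi>0$ and $m\in C^\infty(M)$, consider on $U\oplus\Pi U$ the superconnection
\[
\B(m)=d+\sqrt{2\pi\xi}\,\sigma+\omega\,(J\oplus0),\qquad\omega=m\,dx^{i_1}\cdots dx^{i_p}.
\]
Every term of $\B(m)^2-2\pi\xi$ contains $dx^{i_1}$, and so is killed by $\omega$. After rescaling by $2y$, the Chern--Simons form of the linear path from $\B(0)$ to $\B(m)$ is therefore exactly
\[
c_p\,y^\beta e^{-4\pi y\xi}\,\omega,\qquad c_p\ne0.
\]
Apply Proposition~\ref{linear} to the array of $-F/c_p$. For each $(\nu,s)$, put $\B(m_{\nu,s})\oplus\Pi\B(0)$ in momentum $k$, with $\xi=b+s/r_\nu$. By (I2), the sum has the required differential indices.

\emph{The case $p=0$.} Here $\beta=\frac12$ and $J$ is an odd self-adjoint involution. Put $\lambda=\sqrt{b+s/r_\nu}$. For an integer $\mu_\nu$ to be chosen, let $\B(m)$ be the sum of $\mu_\nu$ copies of $d+\sqrt{2\pi}(\lambda+m/\mu_\nu)J$. The Chern--Simons form from $\B(0)$ to $\B(m)$ is now
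\[
c_0\,y^{1/2}\mu_\nu\int_\lambda^{\lambda+m/\mu_\nu}e^{-4\pi yz^2}dz,\qquad c_0\ne0.
\]
Its deviation from a point mass is measured by the array
\[
\mathcal N(u)_\nu(\varphi)=\sum_s\Big(\mu_\nu\int_\lambda^{\lambda+m_s/\mu_\nu}\varphi(z^2)\,dz-m_s\varphi(\lambda^2)\Big),\qquad m_s=m_{\nu,s}(u).
\]
As long as $|m_s|\le\mu_\nu/(10\sqrt{b+1})$, this is holomorphic in the $m_s$. Cauchy's estimate bounds its norm by $6\sqrt{b+1}\sum_s|m_s|^2/\mu_\nu$.

Let $u^0\colon M\to\X$ be the array of $-F/c_0$, and choose $\varrho>\sup\|u^0\|$. Take $\mu_\nu$ slow and so large that $\mathcal N$ is holomorphic, with norm at most $\varrho/2$, on the ball of radius $4\varrho$ in $\X\otimes\C$. Then $\mathcal N$ is a contraction on the ball of radius $2\varrho$. So the equation $u+\mathcal N(u)=u^0$ has a unique solution there. It is real, depends analytically on $u^0$, and vanishes where $u^0$ does.

Again put $\B(m_{\nu,s}(u))\oplus\Pi\B(0)$ in momentum $k$. Modulo $\mathcal M$, the total Chern--Simons form is $c_0(F_u+F_{\mathcal N(u)})=-F$.

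\emph{The trace class property.} In both cases the blocks in the cell $\nu$ have slow total rank, and their coefficients have slow derivatives. On them $Q^2/2\pi\ge b-1$. So $L_0$ is bounded below, and $q^k\rho(2y)$ and its derivatives are bounded by a slow factor times $e^{-\pi y|\nu|}$, locally uniformly in $y\ge0$. Complete the direct sum using powers of a slow weight that dominates these factors and the ranks, as in Lemma~\ref{slow}. This gives a conformal representation. Where the array vanishes, all masses are zero, which proves the last claim.
\end{proof}

\subsection{The proof of Theorem~\ref{thm2}}
Every class in $\KO^n(M)$ is the index of a heat superconnection. Indeed, choose $r\ge1$ with $r\equiv-n$ mod $8$. The pushforward $\KO^0(M\times S^r)\to\KO^{-r}(M)$ is surjective. By the real families index theorem \cite[III.16]{LM}, it is computed by twisted Clifford linear Dirac operators. Take their Bismut superconnections \cite[Ch.~9--10]{BGV} and apply a Morita equivalence. Fix such superconnections $\D_i$ whose indices generate the summands in a cyclic decomposition of $\KO^n(M)$.

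Represent the given class by $\hat x$ with curvature $\omega$, as in Lemma~\ref{model}. Write $\phi^n\hat x=\sum q^k\hat x_k$. The series $\phi^n\omega$ converges on the punctured disc, so the curvatures of the $\hat x_k$ are slow. Hence
\[
\hat x_k=\sum_if_{i,k}\,\ind(\D_i)+a(\zeta_k),
\]
where the integers $f_{i,k}$ and the forms $\zeta_k$ are slow and vanish for $k\ll0$. To see this, note that the free coordinates $f_{i,k}$ are linear in the curvature, and the torsion coordinates can be taken bounded. Then $d\zeta_k$ is slow. Choose $\zeta_k-Hd\zeta_k$ in a fixed bounded set of closed forms representing a fundamental domain for $\ker a$.

Let $E^0$ consist, in momentum $k$, of $|f_{i,k}|$ copies of each $\D_i$, with parity reversed when $f_{i,k}<0$. It is a conformal representation by Lemma~\ref{slow}. By (I2),
\[
\ind_k(E^0)=\hat x_k+a(F_k),\qquad F_k(y)=\sum_if_{i,k}\int_1^{2y}{\rm cs}_i(t)\,dt-\zeta_k.
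\]
Lemma~\ref{decay} with $c=0$ gives \eqref{S1} and \eqref{S2}, so $F$ is a seed. Put $E=E^0\oplus C(F)$ and $T=\phi^{-n}(F+\Theta)$. Then $T$ is modular, and
\[
\ind_k(E)=\hat x_k+a((\phi^nT)_k).
\]
So \eqref{trace} and \eqref{anomaly} hold with $Z=\omega+dT$, $Z_{\bar\tau}=\partial_{\bar\tau}T$ and $Z_v=0$. The cocycle of $E$ is $[\hat x]$. \qed

\section{Stable concordance classes}\label{sec:conc}

\subsection{$K$-theory with slow growth}
Let $P$ be a finite simplicial complex. Consider bounded sequences of Lipschitz maps $a_k\colon P\to M_{r_k}(\R)$, $k\ge k_0$, whose sizes $r_k$ and Lipschitz constants are slow. Let $A(P)$ be their norm closure in $\prod_kC(P;\mathcal K)$, where $\mathcal K$ denotes the real compact operators.

\begin{lem}\label{Kslow}
The map $\KO_*(A(P))\to\prod_k\KO^{-*}(P)$ is injective.
\end{lem}

\begin{proof}
Lipschitz maps extend from subcomplexes by a linear operator that does not increase the supremum norm. So a decomposition of $P$ into two subcomplexes gives a pullback square of surjections, and hence a Mayer--Vietoris sequence.

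Next we prove homotopy invariance. A class in $\KO_*(A(P\times[0,1]))$ comes from the subalgebra generated by countably many sequences as above. Choose slow integers $N_k$ dominating their Lipschitz constants. On this subalgebra, the homomorphisms
\[
a\mapsto\Big(\bigoplus_{j=0}^{N_k-1}a_k\big(-,\tfrac{j+s}{N_k}\big)\Big)_k\in A(P),\qquad s\in[0,1],
\]
form a homotopy. Its two ends have all summands in common except evaluation at $0$ and at $1$. So these evaluations agree on the class.

Let $\Lambda$ be the ring of slow integer sequences. Then $\KO_*(A({\rm pt}))=\KO_*(\R)\otimes\Lambda$. Indeed, in Karoubi's description \cite[III.4]{Kar}, a class is a sequence of pairs of gradings on Clifford modules of slow dimension. Two homotopic gradings on a finite-dimensional module are conjugate by the exponential of a skew operator of norm at most $\pi$. So termwise homotopies can be chosen uniformly in $k$.

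Since $\Lambda$ is flat over $\Z$, the five lemma and induction on simplices show that the product map $\KO^{-*}(P)\otimes\Lambda\to\KO_*(A(P))$ is an isomorphism. Finally, $G\otimes\Lambda\to\prod_kG$ is injective for every cyclic group $G$, hence for every finitely generated abelian group.
\end{proof}

\subsection{Deforming a representation to a ghost}
Let $E=(\A_k)$ be a conformal representation whose indices in $\KO^n(M)$ all vanish. Since $L_0$ is bounded below, we can fix $k_0<0$ with $Q_k^2+\pi k\ge1$ for $k<k_0$.

\begin{lem}\label{taming}
After adding a ghost to $E$, there is a slow sequence $(B_k)_{k\ge k_0}$ of odd, self-adjoint, Clifford linear smoothing operators with $(Q_k+B_k)^2\ge c>0$ uniformly in $k$.
\end{lem}

\begin{proof}
Write $Q=(Q_k)_{k\ge k_0}$. For $f\in C_c^\infty(\R)$, the kernels $f(Q_k)$ are slow. To see this, write $f(Q)=f_0(Q^2)+Qf_1(Q^2)$ and apply Lemma~\ref{calculus}(ii) to $\rho_k(1)^{[0]}$.

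Call a sequence of bundle maps $x_k\colon M\times\R^{r_k}\to\E_k$ \emph{controlled} if it is bounded in operator norm, $r_k$ is slow, and the columns are uniformly slow sections.

\emph{Step 1.} For real, even $f\in C^\infty_c(\R)$, we show that $f(Q)^2$ is a norm limit of operators $xx^*$ with $x$ controlled. Take a partition of unity $\sum_\alpha\psi_\alpha^2=1$ subordinate to balls of radius $1/L_k$, with centers $m_\alpha$. At $m_\alpha$, choose an orthonormal basis $e_{\alpha,i}$ of homogeneous eigenvectors of $Q_k^2$ spanning the spectral subspace on which $f(Q_k)\neq0$. Their number and their seminorms are slow, because $\rho_k(1)$ is. Extend them as constant sections in one of finitely many fixed trivializations.

The kernel $\sum_i(f(Q_k)e_{\alpha,i})\otimes(f(Q_k)e_{\alpha,i})$ equals $f(Q_k)^2$ at $m_\alpha$ and has slow derivatives. So, for a suitable slow $L_k$, it is within any prescribed $\delta$ of $f(Q_k)^2$ on the ball. Let $x_k$ have columns $\psi_\alpha f(Q_k)e_{\alpha,i}$. Then $\|xx^*-f(Q)^2\|\le\delta$, and $x$ is controlled.

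\emph{Step 2.} Carry out Step 1 for a sequence of functions $f$ increasing to $1$, and for $\delta\to0$. Choose one slow sequence $r$ dominating all the ranks. Let $A_r$ be the unital corner of $A(M)$ of size $r$. Cut each $x$ into finitely many blocks of width $r$, padding with zeros.

Under $\Cl_n$, the grading and the operators $f(Q)$, these blocks generate a countably generated Hilbert $A_r$-module $X$, with inner product $x^*x'$. By Step 1, the operators $f(Q)$ are compact on $X$, and the $k$th component of $X$ is all of the completion of $\E_k$, up to Morita equivalence. So $(X,\bar Q)$ is a real Kasparov $(\Cl_n,A_r)$-module whose components are the indices of the $Q_k$. By Lemma~\ref{Kslow}, its class vanishes over $A(M)$. By continuity of $K$-theory, it vanishes over $A_r$ once we enlarge $r$.

\emph{Step 3.} A Kasparov module with trivial class is operator homotopic to a degenerate one after adding a degenerate one \cite{Kas}, \cite[\S17]{Bl}. In the Calkin algebra, such a homotopy is implemented by a path of even Clifford linear orthogonal elements, and this path lifts. So the stabilized operator is a compact perturbation of an invertible one.

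By the stabilization theorem, the degenerate module that we add can be taken to be
\[
\ell^2(A_r)\otimes\Cl_n\otimes\R^{1|1}\otimes\R^{1|1},
\]
with operator $\sigma$ acting on the first copy of $\R^{1|1}$. Up to a compact perturbation, this comes from the ghost with $Q=j\sigma$ on the $j$th summand. Add that ghost to $E$.

Now approximate the compact perturbation by a finite sum $B'$ of operators $x{x'}^*$, where $x$ and $x'$ are controlled and lie in the range of some $f(Q)$. This is possible because, by mollification, sequences with slow derivatives of all orders are dense in $A_r$. After averaging, $B'$ is odd, self-adjoint and Clifford linear, and $\bar Q+B'$ is still invertible.

Put $B=(1+Q^2)^{1/4}B'(1+Q^2)^{1/4}$. This is slow, and
\[
Q+B=(1+Q^2)^{1/4}(\bar Q+B')(1+Q^2)^{1/4}.
\]
The inverse of the right side has norm at most $\|(\bar Q+B')^{-1}\|$.
\end{proof}

\begin{lem}\label{swindle}
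There is a conformal representation over $M\times[0,1]$, constant near the ends, that runs from the sum of $E$ and a ghost to a ghost.
\end{lem}

\begin{proof}
By Lemmas~\ref{taming} and~\ref{slow}, the path $\A_k+sB_k$ reduces us to the case $Q_k^2\ge c>0$ for all $k$. Tensor the state bundle with the rapidly decreasing sequences in an index $j$, and consider
\[
\bigoplus_{j\ge1}\A(j+s)\ \oplus\ \bigoplus_{j\ge2}\Pi\A(j),\qquad s\in[0,1].
\]
At $s=0$ this is the sum of $E$ and a ghost. At $s=1$ it is a ghost. The operator $L_0$ stays bounded below.

We check the trace class property. Write $j'$ for $j$ or $j+s$. Up to powers of $j'$ in each form degree, the corresponding summand has heat operator $\rho_k(j't)$. For $k\ge k_0$ these operators are slowly bounded uniformly in $j$ and $t\geq 0$. For $t\ge t_0>0$, Lemma~\ref{decay} bounds their kernels by a slow sequence times $e^{-cjt/2}$. So these sectors are slow.

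For $k<k_0$, let $R$ be the semigroup generated by $\bigoplus_{k<k_0}(\A_k^2+\pi k)$. It decays exponentially by Lemma~\ref{decay}. We have
\[
|q|^k\rho_k(2yj')=e^{2\pi y(j'-1)k}R_k(2yj'),
\]
and the scalar factor is at most $1$. So the sum over $j$ and $k$ is smooth for $y\ge0$ and smoothing for $y>0$. The Duhamel term in the $ds$ direction obeys the same estimates, since one of its two heat operators runs for at least half the time.

Finally, reparameterize the two paths and concatenate them.
\end{proof}

\subsection{The proof of Theorem~\ref{thm3}}
Ghosts have zero cocycle, so the map is well defined. It is surjective by Theorem~\ref{thm2}. Since $E\oplus\Pi E$ is a ghost, it remains to show that a conformal theory $E$ with zero cocycle is stably concordant to zero.

By Lemma~\ref{model} and the construction of the cocycle, there is a modular $T$, independent of $v$, with
\[
\ind_k(E)=a((\phi^nT)_k)\qquad\text{for all }k.
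\]
Lift $T$ from $\mathcal F$ to $\Omega^{[n-1]}$ by a continuous linear section. All indices of $E$ vanish, so Lemma~\ref{swindle} gives a representation $\tilde E$ over $M\times[0,1]$. By (I2),
\[
\ind_k(\tilde E)=a((\phi^nT)_k+\Xi_k),\qquad\Xi_k=\int_0^s\iota_{\partial_s}\Ch(\tilde\A_k(2y))\,ds.
\]
The forms $\Xi_k$ satisfy \eqref{S1}, by Lemma~\ref{decay} applied to $\tilde\A_k^2$ and the lower bound on $L_0$. They satisfy \eqref{S2}, by the same lemma applied to $\tilde\A_k^2+\pi k$, whose heat kernels at any fixed time are bounded uniformly in $k$.

Write $\Xi^1$ for the restriction of $\Xi$ to $s=1$, and put $Y=\phi^nT+\Xi^1$. At $s=1$ the representation is a ghost. So the class of each $Y_k$ lies in the lattice $\ker a$, and is therefore independent of $y$. It is $O(e^{2\pi yk})$ for every $y>0$. Hence these classes are slow and vanish for $k\ll0$.

We next arrange that they all vanish. Each element of a basis of $\ker a$ is represented by $\int_{S^1}\Ch(\D)$ for a Dirac superconnection $\D$ over $M\times S^1$, as in the proof of Theorem~\ref{thm2}. Pulled back to $M\times[0,1]$, the sum $\D\oplus\Pi\D|_{M\times0}$ begins and ends at a ghost. Add to $\tilde E$, in momentum $k$, the slow number of copies of these, or of their parity reversals, that cancels the class of $Y_k$. The estimates on $\Xi$ persist, and now $Y=dHY$.

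Let $\chi(s)$ equal $0$ near $s=0$ and $1$ near $s=1$. By Lemma~\ref{seed},
\[
F=\Xi-\chi\,\Xi^1-d\chi\wedge H\Xi^1
\]
is a seed on $M\times[0,1]$, and its array vanishes near both ends. Apply Proposition~\ref{completion} and put
\[
\tilde T=(1-\chi)T-d\chi\wedge HT+\phi^{-n}(F+\Theta).
\]
This is modular, and
\[
\phi^n\tilde T=\phi^nT+\Xi+\Theta-d(\chi HY).
\]
Therefore $\ind_k(\tilde E\oplus C(F))=a((\phi^n\tilde T)_k)$. So $\tilde E\oplus C(F)$ is a conformal theory, with $Z=d\tilde T$, $Z_{\bar\tau}=\partial_{\bar\tau}\tilde T$ and $Z_v=0$. Near $s=0$ it is the sum of $E$ and a ghost, and near $s=1$ it is a ghost. This is the required stable concordance. \qed

\end{document}
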